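\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\hq}{\hat q}
\newcommand{\hS}{\hat S}

\title{Photon polarization tensor on deformed spacetime:\\
Cancellation of all one-loop divergences for arbitrary $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the U(1) gauge theory deformed by the $\theta$-exact Seiberg-Witten map,
the quadratic infrared divergence of the one-loop photon polarization tensor
is known to be removable for any $\theta^{\mu\nu}$. The ultraviolet pole and
the accompanying logarithm have been removed only for a self-dual
$\theta^{\mu\nu}$ and one value of the three-photon parameter $\kappa$. We
construct a gauge invariant four-photon interaction, with finite couplings and
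entire kernels, whose tadpole cancels all of these terms for {\em every}
$\theta^{\mu\nu}$ and {\em every} $\kappa$. The interaction can be chosen to
begin at arbitrarily high order in $\theta$. The resulting polarization tensor
is a single convergent integral. It vanishes like $\theta^2\ln\theta$ in the
commutative limit and leaves the photon pole and its residue unchanged. We
show that this rate cannot be improved by four-photon interactions of
star-product type, and that in the earlier models the self-dual solution is
the only finite one.
\end{abstract}

\section{Introduction}

Perturbation theory on Moyal space suffers from UV/IR mixing~\cite{MVS}. In
gauge theory its most visible effect is a quadratic infrared (IR) pole in the
photon two-point function~\cite{Hay,MST}. The pole is also present when the
theory is written in commutative fields by means of the $\theta$-exact
Seiberg-Witten (SW) map~\cite{SW,SY}. Supersymmetry cancels it at the price of
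extra fields~\cite{MTY1}. The SW map alone cannot, since it relates equivalent
quantum theories~\cite{MTY2}.

Horvat, Ilakovac, Trampeti\'c and You~\cite{HITY} computed the photon bubble
diagram $B$ in a family of gauge invariant deformations labelled by a parameter
$\kappa$. Horvat, Trampeti\'c and You~\cite{HTY1,HTY2} added the four-photon
tadpole $T$, which depends on further parameters $\kappa_i$. To state their
results, we work in Euclidean space and contract each tensor twice with a
polarization vector $a$ orthogonal to the momentum $p$. Put
\begin{equation}
y=\theta p\neq0,\qquad n=y/|y|,\qquad S=\theta\theta,\qquad z=p^2y^2 .
\end{equation}
The five transverse structures of~\cite{HITY} become
\begin{equation}
\begin{gathered}
E_1=p^2a^2,\qquad E_2=(a\cdot y)^2,\qquad E_3=a^2y^2-p^2\,aSa,\\
E_4=y^2\,aSa+(a\theta y)^2,\qquad E_5=2(a\cdot y)(aSy),
\end{gathered}
\end{equation}
and in $D=4-\epsilon$ dimensions
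\begin{equation}
B+T=\frac{e^2}{(4\pi)^2}\bigg\{\sum_{i=1}^6 b_iX_i
-\Big[\frac2\epsilon+\ln(\mu^2y^2)\Big]\frac{\widetilde W}{y^2}
+\text{finite terms}\bigg\}.
\label{old}
\end{equation}
The quadratic IR divergence is carried by
\begin{equation}
\begin{gathered}
X_1=E_1\frac{y^2\tr S+4(\theta y)^2}{y^6},\qquad X_2=\frac{E_2}{y^4},\qquad
X_3=\frac{E_3}{y^4},\\
X_4=\frac{p^2E_4}{y^6},\qquad X_5=\frac{p^2E_5}{y^6},\qquad
X_6=p^2E_2\frac{y^2\tr S+6(\theta y)^2}{y^8}.
\end{gathered}
\end{equation}
The constants $b_i$ and the nonlocal coefficient $\widetilde W$ of the
ultraviolet (UV) pole are given in Appendix~B.

It was found in~\cite{HTY1} that all $b_i$ vanish for $\kappa=1$ and suitable
$\kappa_i$. The second term of \eqref{old} then survives. For a degenerate
$\theta$ it is itself as singular as $1/y^2$ when $p$ approaches the kernel of
$\theta$. Model III of~\cite{HTY2} removes both terms, but only for
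$\kappa=1/3$ and a full-rank $\theta$ with $S\propto\mathbf 1$. This excludes
purely spatial noncommutativity. To our knowledge these are the strongest
cancellations obtained in the pure photon theory.

Here we remove the restrictions on both $\theta$ and $\kappa$. For all values
of $\kappa,\kappa_i$ and every even $N\ge2$ we construct a real, gauge
invariant four-photon interaction $S_N=\mathcal O(\theta^{N+2})$. Its couplings
are finite numbers, independent of $\theta$, $\mu$ and $D$. When $S_N$ is added
to the action, the complete one-loop polarization tensor at $D\to4$ is, for
every $\theta$,
\begin{equation}
\boxed{\;\Pi_*=-\frac{e^2p^2}{8}\int_{q\perp p}\frac{d^3q}{(2\pi)^3}\,
\frac{F^2(q\cdot y)\,W(\hq)}{|q|\,(p^2+4q^2)}\;},\qquad
F(x)=\frac{\sin(x/2)}{x/2}.
\label{main}
\end{equation}
Here $\hq=q/|q|$, and $W$ is the polynomial \eqref{W}. The integral converges
absolutely and tends to zero with $\theta$. Thus the finite terms of order
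$\theta^0$ in \eqref{old} are cancelled as well.

The use of the tadpole to cancel the bubble is due to~\cite{HTY1,HTY2}. Quartic
``killer'' operators that cancel local one-loop divergences are known in
commutative nonlocal gauge theory~\cite{MPR}, and dispersion relations for
noncommutative self-energies were studied in~\cite{BDF,LS}. What we add is a
set of kernels for which the tadpole has a UV pole with a prescribed nonlocal
residue, together with a closed form of the bubble that tells us which residue
is needed.

Section~2 defines the interaction, and Section~3 evaluates the diagrams. In
Section~4 we add them, derive \eqref{main} and show in what sense it is
optimal. Section~5 contains the conclusions, and the appendices contain the
tensor algebra.

\section{Model definition}

We start from the Euclidean form of the action of~\cite{HTY1,HTY2},
\begin{equation}
S_0=\int\Big[\frac14f_{\mu\nu}f_{\mu\nu}
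+\frac e2\theta_{ij}f_{\mu\nu}\Big(\kappa f_{\mu i}\star_2f_{\nu j}
-\frac14f_{ij}\star_2f_{\mu\nu}\Big)\Big]+S^{e^2},
\label{S0}
\end{equation}
where $\star_2$ has the kernel $F(p_1\theta p_2)$, and $S^{e^2}$ is the
four-photon interaction of model I or II of those papers. The only fact about
$S^{e^2}$ that we use is the published value of its tadpole,
\begin{equation}
T=\frac{e^2}{(4\pi)^2}\sum_{i=1}^5t_iX_i+\mathcal O(\epsilon),
\label{T}
\end{equation}
with constants $t_i$. All vertices are invariant under ordinary gauge
transformations. Hence the ghosts decouple and the polarization tensor is the
same in all covariant gauges.

The new interaction is
\begin{equation}
S_N=\frac{e^2}{2}\int\prod_{i=1}^4\frac{d^Dp_i}{(2\pi)^D}\,
(2\pi)^D\delta\Big(\sum_ip_i\Big)\,\V(P,K;f,\varphi),\qquad
\V=\V_{\rm IR}+\V_{\rm UV},
\label{SN}
\end{equation}
where
\begin{equation}
P=\tfrac12(p_1-p_2),\qquad K=\tfrac12(p_3-p_4),\qquad x=K\theta P .
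\end{equation}
The function $\V$ is quadratic in each of the antisymmetric matrices $f$ and
$\varphi$. In \eqref{SN} the two factors $f$ stand, symmetrically, for the field
strengths with momenta $p_1,p_2$, and the two factors $\varphi$ for those with
momenta $p_3,p_4$. Gauge invariance is therefore manifest.

Our generalized star products have the kernels
\begin{equation}
C_m(x)=\int_0^1d\lambda\,\lambda^m\cos\lambda x,\qquad m=0,1,2,\dots
\end{equation}
They are entire, and bounded for real $x$. The kernel occurring in the diagrams
of~\cite{HITY,HTY1} belongs to the same family, since $F^2=2(C_0-C_1)$. For
even $k+r$ we define the nonzero constants
\begin{equation}
\gamma_{k,r}=(-1)^{(k+r)/2}\,2^k\,(D/2-1)_k\,(D-2+k)_r ,
\end{equation}
where $(\cdot)_k$ is the rising factorial.

The first part of the vertex is built from six operators,
\begin{equation}
\begin{aligned}
O_1&=\tr f^2\,(\tr\theta\varphi)^2,&
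O_2&=\tr\theta f\,\tr\theta\varphi\,\tr f\varphi,&
O_3&=(\tr\theta f\varphi)^2,\\
O_4&=\tr(\theta f^2\theta\varphi^2),&
O_5&=\tr(Sf^2\varphi^2),&
O_6&=\tr\theta f\,(K\cdot fP)\,(\tr\theta\varphi)^2 .
\end{aligned}
\end{equation}
With real couplings $\eta_i$, and the $\gamma$'s taken at $D=4$, we set
\begin{equation}
\V_{\rm IR}=-\frac{x^NC_{N+4}(x)}{\gamma_{2,N}}\sum_{i=1}^5\eta_iO_i
-\frac{3\,x^{N+1}C_{N+6}(x)}{16\,\gamma_{3,N+1}}\,\eta_6O_6 .
\label{VIR}
\end{equation}

For the second part put $j=fP$, and let $R$ be any linear combination of the
nine expressions
\begin{equation}
\begin{gathered}
(\theta P)^2\tr f^2,\qquad P^2(\tr\theta f)^2,\qquad j^2\tr S,\qquad
j^2\,nSn,\qquad jSj,\\
(j\cdot n)^2\tr S,\qquad (j\cdot n)^2\,nSn,\qquad (j\cdot n)(jSn),\qquad
(j\theta n)^2 .
\end{gathered}
\label{nine}
\end{equation}
Regard $n$ for the moment as an independent unit vector. Then
$R=w_0+w_2(n)+w_4(n)$, where $w_k$ is a harmonic homogeneous polynomial of
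degree $k$ in $D$ dimensions. We set
\begin{equation}
\V_{\rm UV}=\frac{|\varphi\,\theta P|^2\,x^N}{D-2}\sum_{k=0,2,4}
\frac{|\theta P|^k\,w_k(K)\,C_{N+k+3}(x)}{\gamma_{k,N+2}} .
\label{VUV}
\end{equation}
The dependence of these couplings on $D$ will be eliminated in Section~4.

The vertex $\V$ has real coefficients and is even in $P$ and in $K$, so $S_N$
is real. It is a finite sum of polynomials multiplied by the kernels $C_m$, so
it has no denominators and each order in $\theta$ is local. It starts at order
$\theta^{N+2}$.

\section{Vertices, diagrams and loop integrals}

The quadratic part of the effective action is
$\frac12\int a(p^2-\Pi)a$. We write $u\wedge v=uv^T-vu^T$. The external field
strength is then $f=p\wedge a$, and it satisfies
\begin{equation}
\tr f^2=-2p^2a^2,\qquad \tr\theta f=2\,a\cdot y,\qquad fp=-p^2a .
\label{ext}
\end{equation}
The propagator of two field strengths is
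$\sum_\varepsilon(\ell\wedge\varepsilon)\otimes(\ell\wedge\varepsilon)/\ell^2$,
where $\varepsilon$ runs over an orthonormal basis.

\subsection{The master integral}

Each kernel is a superposition of phases $e^{i\lambda\ell\cdot y}$. At fixed
$\lambda\ne0$ the loop integral is a Fourier transform evaluated away from the
origin. The $\lambda$ integral is done last and is continued analytically in
$D$. In particular, a polynomial in $\ell$ times a kernel integrates to zero,
as in~\cite{MTY1}.

Let $H$ be a homogeneous polynomial of degree $k$, and write
$H=h+\ell^2H'$ with $h$ harmonic. The term $\ell^2H'$ cancels the propagator
and drops out. Applying $h(-i\partial_w)$ to
\begin{equation}
G(w)=\int\frac{d^D\ell}{(2\pi)^D}\frac{e^{i\ell\cdot w}}{\ell^2}
=\frac{\Gamma(D/2-1)}{4\pi^{D/2}|w|^{D-2}}
\end{equation}
gives $(2i)^k(D/2-1)_k\,G(w)h(w)/(w^2)^k$. At $w=\lambda y$ this is
proportional to $\lambda^{2-D-k}$, and each further factor $\ell\cdot y$ acts
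as $-i\partial_\lambda$. Integrating over $\lambda$ we obtain, for even $k+r$,
\begin{equation}
\int\frac{d^D\ell}{(2\pi)^D}\frac{H(\ell)}{\ell^2}\,(\ell\cdot y)^r\,
C_m(\ell\cdot y)=\frac{\gamma_{k,r}}{m-r-k-1+\epsilon}\,
\frac{G(y)\,h(y)}{(y^2)^k}.
\label{master}
\end{equation}

For $k=2$, $r=0$ and $m=0,1$, this formula reproduces the master integral
of~\cite{HTY1}, which has no pole. A pole appears precisely when $m=r+k+1$. It
is then accompanied by $(\mu|y|)^\epsilon$, and so produces the same
combination $2/\epsilon+\ln(\mu^2y^2)$ as in \eqref{old}. The indices in
\eqref{VUV} satisfy this condition, while those in \eqref{VIR} do not.

\subsection{Tadpoles of the new vertex}

The four legs of \eqref{SN} can be contracted in six ways. If one of the legs
$1,2$ is joined to one of the legs $3,4$, momentum conservation gives $K=\pm P$.
Then $x=0$, and the factor $x^N$ removes these four contractions. The other two
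contribute $-e^2\T[\V]$ to $\Pi$, where
\begin{equation}
\T[\V]=\mu^\epsilon\int\frac{d^D\ell}{(2\pi)^D}\frac1{\ell^2}\sum_\varepsilon
\Big[\V(p,\ell;f,\ell\wedge\varepsilon)+\V(\ell,p;\ell\wedge\varepsilon,f)\Big].
\label{tad}
\end{equation}

The second term of \eqref{tad} vanishes for every operator that contains
$\tr f^2$, $P^2$ or $fP$. For $P^2$ this is evident, and for the other two
\begin{equation}
\sum_\varepsilon\tr(\ell\wedge\varepsilon)^2=-2(D-1)\ell^2,\qquad
\sum_\varepsilon\big[(\ell\wedge\varepsilon)\ell\big]_\mu
(\ell\wedge\varepsilon)_{\rho\sigma}
=-\ell^2(\ell_\rho\delta_{\sigma\mu}-\ell_\sigma\delta_{\rho\mu}).
\end{equation}
In each case the propagator is cancelled. This covers $O_1$, $O_6$ and every
term of $\V_{\rm UV}$. The operators $O_2,\dots,O_5$ are symmetric under
$f\leftrightarrow\varphi$ and have an even kernel, so for them the two terms of
\eqref{tad} are equal.

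For $\V_{\rm UV}$ we have
$\sum_\varepsilon|(\ell\wedge\varepsilon)y|^2=(D-2)(\ell\cdot y)^2+\ell^2y^2$.
Thus \eqref{master} applies with $r=N+2$ and $m=r+k+1$. Summing over $k$ gives,
exactly in $D$,
\begin{equation}
\T[\V_{\rm UV}]=\frac{\mu^\epsilon\,G(y)\,R}{\epsilon},
\label{TUV}
\end{equation}
where $R$ is now evaluated at $P=p$, $f=p\wedge a$ and $n=y/|y|$.

For $\V_{\rm IR}$ the denominator in \eqref{master} is $1+\epsilon$, so we can
put $D=4$. The contractions are carried out in Appendix~B and give
\begin{equation}
\begin{split}
(4\pi)^2\,\T[\V_{\rm IR}]={}&8\eta_1X_1+32\eta_2X_2-4\eta_3(X_3+2X_4)
+4\eta_4(3X_3+4X_4)\\&-4\eta_5(X_3+2X_5)+\eta_6(X_5+X_6).
\end{split}
\label{TIR}
\end{equation}

\subsection{The bubble diagram in closed form}

Since $p\cdot y=0$, the kernel of the bubble does not depend on the component
of the loop momentum along $p$. That component can therefore be integrated
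exactly. Let $q$ be the transverse loop momentum and $\omega=|q|$.
Appendix~A shows that
\begin{equation}
B=\frac{e^2\mu^\epsilon}{2}\int\frac{d^{D-1}q}{(2\pi)^{D-1}}\,F^2(q\cdot y)
\bigg[\omega Z(\hq)+\frac{\omega\,W(\hq)}{p^2+4\omega^2}\bigg].
\label{bubble}
\end{equation}
Here $Z$ and $W$ are even polynomials of degree at most four in $\hq$, and
\begin{equation}
\begin{aligned}
W&=p^4\,\|Y_-\|^2-\tfrac14\,p^2\,\|Y_+\|^2,\\
Y_-&=\tfrac12(1+\kappa)\,(\theta\hq)\wedge a-\kappa\,(a\cdot\hq)\,\theta,\\
Y_+&=(1-3\kappa)(ay^T+ya^T)
+2\big[(1-\kappa)\,a\cdot y-\kappa(a\cdot\hq)(y\cdot\hq)\big]\mathbf 1 .
\end{aligned}
\label{W}
\end{equation}
The symbol $\|Y\|^2$ denotes the sum of the squared components of $Y$ in the
$D-2$ directions orthogonal to $p$ and $q$.

We split $B$ into three parts by means of
\begin{equation}
\frac{\omega}{p^2+4\omega^2}=\frac1{4\omega}
-\frac{p^2}{4\omega(p^2+4\omega^2)} .
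\label{split}
\end{equation}
The terms $\omega Z$ and $W/4\omega$ are homogeneous in $q$. Their Fourier
transforms scale as $|\lambda y|^{-D}$ and $|\lambda y|^{2-D}$, and the
$\lambda$ integrals follow from
\begin{equation}
F^2(x)=\int_{-1}^1(1-|\lambda|)e^{i\lambda x}d\lambda,\qquad
\int_{-1}^1(1-|\lambda|)|\lambda|^sd\lambda=\frac{2}{(s+1)(s+2)} .
\end{equation}

The term $\omega Z$ is finite at $D=4$ and of order $\theta^{-2}$. It is the
quadratic IR divergence $e^2(4\pi)^{-2}\sum_i\beta_iX_i$ of~\cite{HITY}, with
the constants $\beta_i$ of \eqref{beta}.

For the term $W/4\omega$, define $\widetilde W$ by
\begin{equation}
\int\frac{d^{D-1}q}{(2\pi)^{D-1}}\,e^{i\lambda q\cdot y}\,\frac{W(\hq)}{\omega}
=2G(\lambda y)\,\widetilde W .
\label{Wt}
\end{equation}
Appendix~B gives the explicit substitution that turns $W$ into $\widetilde W$.
It shows that $\widetilde W$ is a combination of the nine expressions
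\eqref{nine}, with coefficients polynomial in $D$ and $\kappa$.

In the last term of \eqref{split}, the angular average of $F^2$ is
$\mathcal O(1/\omega)$. The integral therefore converges absolutely for
$2<D<5$, and at $D=4$ it equals $\Pi_*$. Altogether,
\begin{equation}
B=\frac{e^2}{(4\pi)^2}\sum_{i=1}^6\beta_iX_i
+\frac{e^2\mu^\epsilon\,G(y)\,\widetilde W}{2(3-D)\,\epsilon}
+\Pi_*+\mathcal O(\epsilon).
\label{Bsplit}
\end{equation}

\section{The sum of all diagrams at $D\to4$}

\subsection{Cancellation}

The one-loop polarization tensor of $S_0+S_N$ is
$\Pi=B+T-e^2\T[\V_{\rm IR}]-e^2\T[\V_{\rm UV}]$. Put $b_i=\beta_i+t_i$, with
$t_6=0$, and choose
\begin{equation}
\begin{gathered}
R=\frac{\widetilde W}{2(3-D)},\qquad \eta_1=\frac{b_1}{8},\qquad
\eta_2=\frac{b_2}{32},\qquad \eta_3=\frac{4b_3-3b_4-2b_5+2b_6}{8},\\
\eta_4=\frac{2b_3-b_4-b_5+b_6}{8},\qquad \eta_5=\frac{b_6-b_5}{8},\qquad
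\eta_6=b_6 .
\end{gathered}
\label{choice}
\end{equation}
Then \eqref{TIR} equals $\sum_ib_iX_i$, which cancels $T$ and the first term of
\eqref{Bsplit}. The tadpole \eqref{TUV} cancels the second term, including its
finite part. We are left with $\Pi=\Pi_*+\mathcal O(\epsilon)$.

It remains to make the couplings independent of $D$. When written out,
$\V_{\rm UV}$ is a finite sum of terms $c(D)\,\mathcal M\,C_m(x)$, where
$\mathcal M$ is a single contraction of momenta, fields and $\theta$'s, and
$c(D)$ is rational and regular at $D=4$. In each term we replace
\begin{equation}
c(D)\,C_m\ \longrightarrow\ c(4)\,C_m-c'(4)\,C_{m+1}.
\label{Dindep}
\end{equation}
By \eqref{master}, this replaces the factor $c(4-\epsilon)/\epsilon$ by
$c(4)/\epsilon-c'(4)/(1+\epsilon)$. The difference is $\mathcal O(\epsilon)$.
The contractions that vanished before still vanish. This completes the
derivation of \eqref{main}.

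As an example, take the SW mapped action itself, $\kappa=\kappa_i=1$. Then
$\eta_2=1$ and all other $\eta_i$ vanish.

\subsection{Infrared, commutative and on-shell limits}

In \eqref{main} use the variables $t=\omega|y|$ and $c=\hq\cdot n$. Since
$F^2\le1$ and $\int_{-\infty}^\infty F^2dx=2\pi$, we have
$\int_{-1}^1F^2(tc)\,dc\le\min(2,2\pi/t)$. Splitting the $t$ integral at
$t=\pi$ gives
\begin{equation}
|\Pi_*|\le\frac{e^2p^2\max|W|}{128\pi^2}
\Big[2+\ln\Big(1+\frac{4\pi^2}{z}\Big)\Big],\qquad
\max|W|\le c_\kappa\,|\theta|^2p^4a^2,
\label{bound}
\end{equation}
where $|\theta|^2=-\tr S$ and $c_\kappa$ depends only on $\kappa$.

Thus $\Pi_*$ vanishes like $\theta^2\ln\theta$ as $\theta\to0$, and like
$p^6\ln p$ as $p\to0$ along any direction with $\theta p\neq0$. For a
degenerate $\theta$, only a logarithm remains when $p$ approaches the kernel of
$\theta$. Consequently a chain with any number of insertions of $\Pi_*$ is
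locally integrable in $p$.

To reach the mass shell, average $W$ over rotations about $n$. As for
$\widetilde W$, the result is a combination of the expressions \eqref{nine},
now with coefficients that are even polynomials in $c$. Hence $\Pi_*$ is
$e^2p^2$ times a sum of those expressions, multiplied by the functions
\begin{equation}
J_k(z)=\int_0^\infty\frac{t\,dt}{z+4t^2}\int_{-1}^1c^{2k}F^2(tc)\,dc,
\qquad k=0,1,2 .
\label{J}
\end{equation}
These are analytic off the negative $z$ axis and are $\mathcal O(\ln z)$ as
$z\to0$. By \eqref{ext}, each expression in \eqref{nine} contains a factor
$p^2$. After continuation to Minkowski space at fixed $y^2>0$ we therefore have
$\Pi_*=\mathcal O(p^4\ln p^2)$. The photon pole stays at $p^2=0$ with unit
residue for both polarizations.

\subsection{The remaining logarithm cannot be removed}

Consider any gauge invariant four-photon vertex that is a finite sum of
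polynomials in the momenta and $\theta$, multiplied by functions of the
products $p_i\theta p_j$, and whose tadpole is meromorphic in $D$. In the
tadpole each $p_i\theta p_j$ equals $0$ or $\pm\ell\cdot y$. By covariance and
a rescaling of $\ell$, the tadpole is $(\mu|y|)^\epsilon$ times a finite sum of
rational functions of $p$ and $\theta$, with coefficients meromorphic in
$\epsilon$. The two homogeneous parts of the bubble have the same form. If the
total is finite, the sum of these rational functions has no pole in
$\epsilon$. So {\em every finite polarization tensor obtainable in this way is
$\Pi_*$ plus a rational function.}

Let $\langle W\rangle$ be the average of $W$ over $\hq$. Since
$F^2(x)=1+\mathcal O(x^2)$, equation \eqref{main} gives, as $\theta$ is scaled
to zero,
\begin{equation}
\Pi_*=\frac{e^2p^2\langle W\rangle}{128\pi^2}\,\ln z+\mathcal O(\theta^2).
\end{equation}
Summing \eqref{Wexp} over three orthonormal polarizations, we find
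\begin{equation}
\sum_a\langle W\rangle=\tfrac16(1+2\kappa+3\kappa^2)\,p^4|\theta|^2
-\tfrac23(7-24\kappa+27\kappa^2)\,p^2y^2 .
\end{equation}
The second polynomial in $\kappa$ has no real zero. The sum is therefore
nonzero for generic $p$ whenever $S$ is not proportional to $\mathbf 1$. A
rational function cannot cancel a logarithm, so for all such $\theta$ and all
real $\kappa$ the rate $\theta^2\ln\theta$ is the best possible.

\subsection{The earlier models have no other finite point}

If the tadpole has no UV pole, as in models I--III of~\cite{HTY2}, finiteness
requires $\widetilde W=0$ at $D=4$. We show that for $\theta\ne0$ this forces
$\kappa=1/3$ and $S\propto\mathbf 1$.

Bring $\theta$ to block form with entries $\theta_1\ne0$ and $\theta_2$. First
let $\theta_2\neq0$. Take unit vectors $p$ in the first plane and $a$ in the
second. Then \eqref{Wt4} gives
\begin{equation}
-6\widetilde W=(1-10\kappa+17\kappa^2)\,\theta_1^2+(1-\kappa)^2\,\theta_2^2 .
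\end{equation}
Adding the same equation with the two planes exchanged gives
$2(1-3\kappa)^2(\theta_1^2+\theta_2^2)=0$. Hence $\kappa=1/3$, and then
$\theta_1^2=\theta_2^2$.

Now let $\theta_2=0$. Take a unit vector $p$, and a unit vector $a\perp p$ in
the kernel of $\theta$. Then
\begin{equation}
-6\widetilde W=-12\kappa^2(\theta_1^2-y^2)+(1-10\kappa+17\kappa^2)\,y^2 ,
\end{equation}
and for no $\kappa$ does this vanish for all $0<y^2\le\theta_1^2$.

The closed form \eqref{W} also explains the exceptional point. There the two
terms of $W$ are equal, each being
$\frac29p^2[2a\cdot y-(a\cdot\hq)(y\cdot\hq)]^2$ at $D=4$. So $W=0$, and
$\Pi_*$ vanishes identically.

\section{Discussion and conclusions}

The tadpoles of~\cite{HTY1,HTY2} are pure quadratic IR divergences because of
the particular kernel they contain. With the kernels $C_m$, the tadpole can also
reproduce the UV pole, the logarithm and the finite direction-dependent terms of
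the bubble. The choice \eqref{choice}, \eqref{Dindep} cancels all of them for
any $\theta$ and $\kappa$. It needs no divergent counterterm, no new field and
no change in the propagator or in the three-photon vertex. Since $N$ is
arbitrary, an action that agrees with the SW mapped one to any prescribed order
in $\theta$ can have a finite one-loop polarization tensor with a smooth
commutative limit.

These results concern the two-point function at one loop in dimensional
regularization. Like the parameters $\kappa$ and $\kappa_i$, the interaction
$S_N$ changes the theory. It also enters the higher-point functions and higher
loops, which we have not analysed, and we make no claim of renormalizability.

\appendix

\section{Reduction of the bubble diagram}

By \eqref{S0}, the vertex for three field strengths $f,\varphi,\chi$ is
$eF\,V$, where
\begin{equation}
V=\kappa\tr\theta(f\varphi\chi+\varphi\chi f+\chi f\varphi)
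-\tfrac14\big(\tr\theta f\tr\varphi\chi+\tr\theta\varphi\tr\chi f
+\tr\theta\chi\tr f\varphi\big).
\end{equation}
The bubble is $\frac12e^2\mu^\epsilon\int d^Dk\,(2\pi)^{-D}F^2\,I$, with
\begin{equation}
I=\frac1{k_+^2k_-^2}\sum_{\varepsilon,\varepsilon'}
V(f,k_+\wedge\varepsilon,k_-\wedge\varepsilon')^2,\qquad k_\pm=\tfrac12p\pm k .
\end{equation}
Set $|p|=1$ and $k=\xi p+q$. Decompose $\theta=\hat\theta+y\wedge p$, where
$\hat\theta p=0$, and put $u=\hat\theta q$, $a_L=a\cdot\hq$ and
$y_L=y\cdot\hq$.

For each internal line choose $D-2$ polarizations orthogonal to $p$ and $q$,
one along $k_\pm$, and one more. The polarization along $k_\pm$ gives zero. The
last one gives $k_\pm\wedge\varepsilon=|k_\pm|\Lambda$ up to sign, where
$\Lambda=p\wedge\hq$. For $\varepsilon,\varepsilon'$ orthogonal to $p$ and $q$,
direct multiplication gives
\begin{equation}
\begin{aligned}
V(f,k_+\wedge\varepsilon,k_-\wedge\varepsilon')&=\varepsilon\cdot
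\big[\xi M_0+\omega Y_-+(\tfrac14-\xi^2)M_1+\omega^2M_2\big]\varepsilon',\\
V(f,k_+\wedge\varepsilon,\Lambda)&=\varepsilon\cdot\big[v_0+(\tfrac12+\xi)v_1\big],
\end{aligned}
\end{equation}
where, with $\Sigma=ay^T+ya^T$,
\begin{equation}
\begin{aligned}
M_0&=2\kappa(a\cdot u)\mathbf 1+(\kappa-1)(ua^T+au^T),&
v_0&=-\kappa\omega\,\hat\theta a+(1-\kappa)a_Lu,\\
M_1&=(1-2\kappa)\big[\Sigma+(a\cdot y)\mathbf 1\big],&
v_1&=(1-2\kappa)(y_La+a_Ly),\\
M_2&=\kappa\Sigma+(2\kappa a_Ly_L-a\cdot y)\mathbf 1 .
\end{aligned}
\end{equation}
The vertex with $\Lambda$ on the other line follows, up to sign, from
$k\to-k$. The vertex $V(f,\Lambda,\Lambda)$ does not depend on $\xi$.

As $\xi\to\infty$, the rational function $I$ tends to the coefficient of
$\xi^4$ in its numerator. This is a constant, whose integral vanishes, so we
subtract it. Odd terms integrate to zero, and the others give
\begin{equation}
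\int\frac{d\xi}{2\pi}\frac{\{1,\ \xi^2,\ \xi^4\}}{k_+^2k_-^2}
=\Big\{\frac1{\omega(1+4\omega^2)},\ \frac1{4\omega},\
\frac{1-12\omega^2}{16\omega}\Big\},\quad
\int\frac{d\xi}{2\pi}\frac{\{1,\ (\frac12\pm\xi)^2\}}{k_\pm^2}
=\Big\{\frac1{2\omega},\ -\frac\omega2\Big\}.
\end{equation}
The antisymmetric matrix $Y_-$ does not interfere with the symmetric $M_i$.
Collecting terms and using $M_1-M_2=Y_+$, we obtain
\begin{equation}
\int\frac{d\xi}{2\pi}\,I=\omega Z
+\frac{\omega\big(\|Y_-\|^2-\frac14\|Y_+\|^2\big)}{1+4\omega^2},\qquad
Z=\frac{\|M_0\|^2+4|v_0|^2}{4\omega^2}
+\frac{\|Y_+\|^2}4-\|M_1\|^2-|v_1|^2 .
\end{equation}
All norms are taken in the directions orthogonal to $p$ and $q$. Restoring
$|p|$ gives \eqref{bubble} and \eqref{W}.

\section{Tensor reduction and coefficients}

\subsection{The bubble}

Let $\hS=\hat\theta\hat\theta$, $s=a\cdot y$ and $l=a_Ly_L$. Put
$\sigma=1-3\kappa$ and $g=2(1-\kappa)s-2\kappa l$. Written out, the two norms
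in $W$ are
\begin{equation}
\begin{aligned}
\|Y_-\|^2={}&-\tfrac12(1+\kappa)^2\big[a^2\,\hq\hS\hq+(a\theta\hq)^2\big]
+2\kappa(1+\kappa)\,a_L\,a\hS\hq-\kappa^2a_L^2\tr\hS
+\tfrac12(1-\kappa)^2a_L^2\,\hq\hS\hq,\\
\|Y_+\|^2={}&2\sigma^2\big[(a^2-a_L^2)(y^2-y_L^2)+(s-l)^2\big]
+4\sigma g(s-l)+(D-2)g^2 .
\end{aligned}
\label{Wexp}
\end{equation}
Differentiating the Fourier transforms of $\omega^{-3}$ and $\omega^{-5}$ shows
that $\widetilde W$ in \eqref{Wt} is obtained from $W$ by the substitution
\begin{equation}
1\to1,\quad \hq_i\hq_j\to\delta_{ij}-(D-2)n_in_j,\quad
\hq_i\hq_j\hq_k\hq_l\to\tfrac13\big[(\delta\delta)-(D-2)(\delta nn)
+D(D-2)nnnn\big]_{ijkl}.
\end{equation}
The indices are orthogonal to $p$. The symbols $(\delta\delta)$ and
$(\delta nn)$ denote the sums of the three and six distinct terms. At $D=4$ the
result is
\begin{equation}
\begin{split}
-\widetilde W=p^4\Big[&\tfrac13(1+2\kappa)^2a^2\tr\hS
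-\tfrac23(1+4\kappa+\kappa^2)a^2\,n\hS n
-\tfrac16(5+14\kappa+17\kappa^2)\,a\hS a\\
&-(1+\kappa)^2(a\theta n)^2+\tfrac13(1-2\kappa-5\kappa^2)(a\cdot n)^2\tr\hS\\
&+\tfrac43(1+\kappa+4\kappa^2)(a\cdot n)(a\hS n)
-\tfrac43(1-\kappa)^2(a\cdot n)^2\,n\hS n\Big]\\
+p^2\Big[&\tfrac16(1-10\kappa+17\kappa^2)a^2y^2
+\tfrac12(17-58\kappa+53\kappa^2)(a\cdot y)^2\Big].
\end{split}
\label{Wt4}
\end{equation}
For general $D$ the same nine contractions occur. For $v,v'\perp p$ we have
\begin{equation}
v\hS v'=vSv'+\frac{(v\cdot y)(v'\cdot y)}{p^2},\qquad
\tr\hS=\tr S+\frac{2y^2}{p^2}.
\end{equation}
Together with \eqref{ext}, these identities express $\widetilde W$ through
\eqref{nine}. They also convert \eqref{Wt4} into the five UV coefficients
quoted in~\cite{HTY1}, which is an independent check of \eqref{bubble}.

The term $\omega Z$ is evaluated at $D=4$ with
\begin{equation}
\int\frac{d^3q}{(2\pi)^3}e^{iq\cdot y}\,\omega\,\{1,\ \hq\hq,\ \hq\hq\hq\hq\}
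=\frac{\{-1,\ \delta-4nn,\ (\delta\delta)-4(\delta nn)+24\,nnnn\}}{\pi^2y^4}
\end{equation}
and the $\lambda$ integral $1/3$. This gives the published constants
\begin{equation}
\begin{aligned}
\beta_1&=-\tfrac83(1-\kappa)^2,&
\beta_2&=-\tfrac83(1-3\kappa)(3-\kappa),&
\beta_3&=-\tfrac43(1-10\kappa+17\kappa^2),\\
\beta_4&=-\tfrac{16}3(1-6\kappa+7\kappa^2),&
\beta_5&=\tfrac{32}3(1-\kappa)(1-2\kappa),&
\beta_6&=\tfrac{16}3(1-\kappa)^2 .
\end{aligned}
\label{beta}
\end{equation}

\subsection{The tadpoles}

For model I, the constants in \eqref{T} are~\cite{HTY1,HTY2}
\begin{equation}
\begin{gathered}
t_1=\tfrac43(\kappa_4-1),\qquad
t_2=\tfrac{16}3(2\kappa^2-4\kappa+6\kappa_1+2\kappa_2-2\kappa_3+\kappa_4-1),\\
t_3=\tfrac{16}3(2\kappa^2-2\kappa+\kappa_1+\kappa_2),\quad
t_4=\tfrac{32}3(\kappa^2-2\kappa+\kappa_1+\kappa_2),\quad
t_5=\tfrac{16}3(2\kappa-\kappa_1-\kappa_2).
\end{gathered}
\end{equation}

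We now derive \eqref{TIR}. By \eqref{master}, a numerator $\ell A\ell$ with
the first kernel of \eqref{VIR} gives $\tau(A)/(4\pi)^2$, where
\begin{equation}
\tau(A)=\frac{y^2\tr A-4\,yAy}{y^6}.
\end{equation}
Let $L=f\theta=ay^T-p(\theta a)^T$. Then
\begin{equation}
\begin{gathered}
\tr L^TL=\tr Sf^2=E_3,\qquad \tr L^2=2E_2,\qquad L^Ty=(a\cdot y)y,\\
|Ly|^2=y^2E_3+p^2E_4,\qquad ySf^2y=-\tfrac12p^2E_5 .
\end{gathered}
\end{equation}
For $\varphi=\ell\wedge\varepsilon$ we also have
$\tr A\varphi=\varepsilon\cdot(A-A^T)\ell$ and
$\sum_\varepsilon\varphi^2=-2\ell\ell^T-\ell^2\mathbf 1$. Dropping multiples of
$\ell^2$, the first term of \eqref{tad} gives
\begin{equation}
\begin{array}{c|l|l}
&\ \sum_\varepsilon O_i&\ \tau\\\hline
O_1&\ 8E_1\,\ell S\ell&\ 8X_1\\
O_2&\ -8(a\cdot y)\,\ell L\ell&\ 16X_2\\
O_3&\ |(L-L^T)\ell|^2&\ -2X_3-4X_4\\
O_4&\ -2|L\ell|^2&\ 6X_3+8X_4\\
O_5&\ -2\,\ell Sf^2\ell&\ -2X_3-4X_5
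\end{array}
\end{equation}
The second term of \eqref{tad} doubles the last four rows.

Finally, $\sum_\varepsilon O_6=8p^2(a\cdot y)(a\cdot\ell)\,\ell S\ell$. Its
harmonic part, evaluated at $\ell=y$, is
\begin{equation}
8p^2(a\cdot y)\Big[(a\cdot y)\,ySy
-\tfrac16y^2\big((a\cdot y)\tr S+2\,aSy\big)\Big]
=-\tfrac43\,y^8\,(X_5+X_6).
\end{equation}
With the second kernel of \eqref{VIR}, formula \eqref{master} turns this into
$(X_5+X_6)/(4\pi)^2$, which completes \eqref{TIR}.

\end{document}
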